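\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}

\title{\bf Frequentist Validity from a Prior on the Model Fit:\\ Predictive Coverage for Arbitrary Shrinkage Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frequentist guarantees for high-dimensional Bayesian regression usually require a sparse truth, a well-conditioned design and a prior tuned to both. We show that, for the validity of predictions, a Beta prior on the coefficient of determination replaces all three requirements. The covariates are Gaussian, with any dimension and any covariance. The true coefficients and the prior on their direction are arbitrary, and the posterior need not be consistent. Pool the posteriors obtained by omitting each of $\sqrt n$ blocks of the data. We prove that the resulting predictive interval has at least its nominal coverage, conditionally on the training data, up to an error of order $n^{-1/4}$ that is uniform in all these choices. To the same accuracy, the predictive variance lies between the true prediction error and the variance of the response, so the model does not overfit. The ordinary posterior has valid coverage whenever it is stable under deletion of one observation, and it satisfies the variance bounds in expectation with no stability condition. An example shows that conditional coverage can fail without pooling or stability. The results apply to the R2-D2 and horseshoe priors.
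\end{abstract}

\section{Introduction}

We study prediction in the Gaussian linear model
\begin{equation}\label{model}
Y_i=x_i^T\beta+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,n,
\end{equation}
where the number $p$ of covariates may be far larger than $n$. A Bayesian analysis commonly uses a global-local shrinkage prior, such as the horseshoe (Carvalho et al.\ 2010). Zhang et al.\ (2022) proposed to begin with a prior on the fit of the model, measured by $R^2$, and then to divide the explained variance among the coefficients. For the resulting R2-D2 prior they study contraction under sparsity, and they examine interval coverage and out-of-sample error numerically. Riha et al.\ (2026) give extensive numerical evidence that such priors allow predictors to be added without overfitting.

A user of these methods wants to know whether the reported uncertainty can be trusted when the prior does not describe the coefficients well. Positive answers for shrinkage and selection priors rest on sparsity and further conditions on the truth (Castillo et al.\ 2015, van der Pas et al.\ 2017, Song \& Liang 2023). This includes the results on predictive intervals of Martin \& Tang (2020). Without sparsity, the posterior is in general inconsistent once $p$ is comparable to $n$, and the theory is much more limited. For Gaussian priors, Jiang et al.\ (2016) show that variance components can be estimated under misspecification, and Barbier et al.\ (2021) compute the limiting error of a mismatched posterior mean. Clart\'e et al.\ (2023) find that tuning a Gaussian prior by marginal likelihood gives good calibration in a classification model. S\'aenz \& Sur (2026) describe posterior marginals in the proportional regime and raise the question of frequentist coverage. Intervals built from held-out residuals are valid for general algorithms (Barber et al.\ 2021, Steinberger \& Leeb 2023), but they discard the posterior's own assessment of its error.

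We show that the prior on $R^2$ is itself enough to make that assessment valid, however the explained variance is divided. Our main theorem gives a finite-sample bound on training-conditional coverage. It is uniform over the dimension, the covariance of the Gaussian covariates, the true coefficients and the prior on their direction. It uses no sparsity, eigenvalue, log-concavity or entropy condition, and the truth need not lie in the support of the prior. We know of no earlier coverage theorem of this generality for a posterior predictive interval. The theorem concerns an average of posteriors, each omitting a vanishing fraction of the data. This is a mild form of the bagged posterior (B\"uhlmann 2014, Huggins \& Miller 2024). We then give the corresponding results for the ordinary posterior.

Section 2 explains why the prior on the fit matters. Section 3 defines the class of priors, Section 4 states the results, and Section 5 discusses their limits. The proofs are collected in the Appendix.

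\section{Motivation}

Let the data $\mathcal D=(X,y)$ follow (\ref{model}) with true values $(\beta_0,\sigma_0^2)$ and independent covariate vectors $x_i\sim N(0,\Sigma)$. Write $\|\beta\|_\Sigma^2=\beta^T\Sigma\beta$ and $V=\var(Y_i)=\sigma_0^2+\|\beta_0\|_\Sigma^2$. A data-dependent distribution $P$ for $(\beta,\sigma^2)$ has predictive mean $x^T\hat\beta$ and predictive variance $s^2(x)$, where
\[
\hat\beta=\E_P(\beta),\qquad s^2(x)=\E_P(\sigma^2)+x^T\cov_P(\beta)\,x .
\]
Its interval of level $1-\alpha$ is $I(x)=x^T\hat\beta\pm\zeta s(x)$, with $\zeta=\Phi^{-1}(1-\alpha/2)$. For a new observation $(x,Y)$ define
\[
\MSE=\E\{(Y-x^T\hat\beta)^2\mid\mathcal D\},\quad
\PV=\E\{s^2(x)\mid\mathcal D\},\quad
\CP=\Pr\{Y\in I(x)\mid\mathcal D\}.
\]
These are the true prediction error, the reported prediction error and the training-conditional coverage probability. Unsubscripted expectations and probabilities refer to the true distribution.

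A seemingly harmless prior can make the first two very different. Take $p=n/2$, $\Sigma=I$, $\beta_0=0$ and $\sigma_0=1$. Let $\beta\mid\sigma^2\sim N(0,\sigma^2I)$ and $\sigma^2\sim\text{Inverse-Gamma}(a_1,b_1)$. The eigenvalues of $X^TX$ are of order $n$ and $\tr(X^TX)^{-1}\to1$, so $\MSE\to2$ in probability. On the other hand,
\[
\E(\sigma^2\mid\mathcal D)=\frac{2b_1+y^T(I+XX^T)^{-1}y}{n+2a_1-2}\to\frac12,\qquad
\cov(\beta\mid\mathcal D)=\E(\sigma^2\mid\mathcal D)(X^TX+I)^{-1},
\]
so $\PV\to1$. The posterior mean has twice the error of the prediction zero, and the coverage of the nominal 95\% interval tends to 83\%.

With a prior on $R^2$, the length of $\beta$ and the noise level can move separately. Given the direction of $\beta$, the model is a regression on a single covariate with unknown slope and variance. Informally, the residual $r=y-X\beta$ of each posterior draw then satisfies the two likelihood equations of that regression,
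\[
r^Tr\approx n\sigma^2,\qquad y^Tr\approx n\sigma^2 .
\]
The first fails in the example above. Both are in-sample equations, and the direction has been chosen using the same data. Nevertheless, we will show that they force $\PV-\MSE$ to be a sum of squares, apart from a small remainder and a term that averages out when a few observations are omitted.

\section{Priors on the Model Fit}

We call $\pi$ a \emph{fit prior} if
\begin{equation}\label{prior}
\beta=\sigma\sqrt{\omega}\,\gamma,\qquad R^2=\frac{\omega}{1+\omega}\sim\text{Beta}(a,b),\qquad
\sigma^2\sim\text{Inverse-Gamma}(a_1,b_1),\qquad\gamma\sim\Pi,
\end{equation}
where $R^2$, $\sigma^2$ and $\gamma$ are independent. The \emph{direction prior} $\Pi$ is any distribution on $\mathbb R^p$ that does not depend on the data. We use the following conditions:
\begin{enumerate}
\item[(A1)] $v_-\le\sigma_0^2\le V\le v_+$ for fixed positive numbers $v_-$ and $v_+$;
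\item[(A2)] $b,a_1,b_1>0$ are fixed, and $0<a\le n^{1/4}$;
\item[(A3)] $\pi(\|\beta\|_\Sigma\le\sigma)\ge e^{-n}$.
\end{enumerate}
Condition (A3) asks only that the prior not virtually exclude a population $R^2$ below one half. Throughout, $C$ denotes a constant depending only on $v_-,v_+,b,a_1,b_1$ and $\alpha$, and $n$ is assumed to exceed such a constant. In particular, $C$ does not depend on $p$, $\Sigma$, $\beta_0$ or $\Pi$.

Suppose the covariates have unit variance. The marginal R2-D2 prior is (\ref{prior}) with $\gamma_j=\sqrt{\phi_j}L_j$, where $\phi$ is Dirichlet and the $L_j$ are independent Laplace variables of variance one. Here $\E_\Pi\|\gamma\|_\Sigma^2=1$, so (A3) holds for every $p$ and every Dirichlet concentration. The same argument covers ridge, Laplace and spike-and-slab directions with this normalization.

The horseshoe with a half-Cauchy global scale has $a=b=1/2$ and $\gamma_j\sim N(0,\lambda_j^2)$ with half-Cauchy $\lambda_j$. Conditioning on $\max_j\lambda_j\le p$ gives $\Pi(\|\gamma\|_\Sigma^2\le2p^3)\ge1/6$, so (A3) holds whenever $\log p\le n/2$.

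\section{Properties of the Predictive Distribution}

\subsection{Coverage for Every Direction Prior}

Let $1\le k\le\sqrt n$ and fix $k$ disjoint blocks $B_1,\dots,B_k$, each containing $k$ observations. The \emph{pooled posterior} is
\[
P=\frac1k\sum_{j=1}^k\pi(\,\cdot\mid\text{observations outside }B_j).
\]
It is sampled by concatenating the draws from $k$ runs. When $k^2=n$, these are the runs made in $k$-fold cross-validation. No held-out residual is computed, and $\Sigma$ need not be known.

\begin{theorem}\label{thm1}
Under (A1)--(A3), the pooled posterior of any fit prior satisfies
\[
\E(1-\alpha-\CP)_+\le Ck^{-1/2}
\]
and
\[
\E(\MSE-\PV)_++\E\big(\PV-V+\|\hat\beta\|_\Sigma^2\big)_+\le Ck^{-1/2}.
\]
\end{theorem}

With $k=\lfloor\sqrt n\rfloor$, the theorem says that, up to errors $O_P(n^{-1/4})$,
\[
\CP\ge1-\alpha\qquad\text{and}\qquad\MSE\le\PV\le V-\|\hat\beta\|_\Sigma^2 .
\]
These statements concern the data set at hand. The last inequality shows that coverage is not obtained by making the interval wide. Its mean squared length is at most that of the interval that ignores the covariates, and it is smaller whenever the predictions are not negligible. The direction prior determines how accurate the predictions are, but a poor choice cannot make the interval invalid.

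\subsection{The Ordinary Posterior}

Now let $P=\pi(\,\cdot\mid\mathcal D)$. Let $\hat\beta_-$ and $s_-^2$ be computed under the same prior without the last observation, and put
\[
\Delta^2=\E\big[\{x^T(\hat\beta-\hat\beta_-)\}^2+\{s^2(x)-s_-^2(x)\}^2\big].
\]
With $u=(y-X\beta)/\sigma^2$, also put
\[
\eta=n^{-1}\E\big[\lambda_{\max}\{\cov_P(u)\}+\E_P(\sigma^{-4})\big].
\]

\begin{theorem}\label{thm2}
Under (A1)--(A3), the ordinary posterior of any fit prior satisfies
\begin{align*}
\E(1-\alpha-\CP)_++\E(\MSE-\PV)_+&\le C(n^{-1/4}+\Delta^{1/2}),\\
\E|1-\alpha-\CP|+\E|\MSE-\PV|&\le C(n^{-1/4}+\Delta^{1/2}+\eta).
\end{align*}
If $\Delta\to0$ as $n\to\infty$, the Kolmogorov distance between the posterior predictive distribution at $x$ and $N(x^T\hat\beta,\PV)$ tends to zero in probability. The conditional coverage of the equal-tailed predictive interval is then $\CP+o_P(1)$.
\end{theorem}

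No rate is required of $\Delta$. The ordinary posterior can undercover in the limit only if deleting a single observation changes its predictive mean or variance by a nonvanishing amount. Coverage is asymptotically exact if also $\eta\to0$. This asks that the posterior of $\sigma^2$ not collapse to zero, and that no single direction of $u\in\mathbb R^n$ have posterior variance of order $n$. Neither condition compares the posterior with $\beta_0$.

Some qualification of this kind is necessary.

\begin{proposition}\label{prop1}
For any fixed $a,b,a_1,b_1$, there are dimensions, true parameters and direction priors satisfying (A1)--(A3) for which the ordinary posterior has $\liminf_{n\to\infty}\E(1-\alpha-\CP)_+>0$.
\end{proposition}

\subsection{Adding Predictors Does Not Overfit}

In expectation, the ordinary posterior needs neither pooling nor stability.

\begin{theorem}\label{thm3}
Assume (A1)--(A3).
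\begin{enumerate}
\item[(i)] For the ordinary posterior of any fit prior, let $R^2_{\rm rep}=1-\E(\PV)/V$ and $R^2_{\rm out}=1-\E(\MSE)/V$. Then each of the inequalities
\[
\E\|\hat\beta\|_\Sigma^2/V\le R^2_{\rm rep}\le R^2_{\rm out}\le2R^2_{\rm rep}
\]
holds up to an additive error $Cn^{-1/4}$.
\item[(ii)] Suppose that $q\le n/2$ baseline covariates, with nonsingular covariance, receive a flat prior, and that the remaining covariates receive a fit prior. Let $\MSE_{\rm LS}$ be the error of least squares on the baseline covariates alone. Then the posterior mean satisfies
\[
\E(\MSE)\le\E(\MSE_{\rm LS})+Cn^{-1/4}.
\]
\end{enumerate}
\end{theorem}

By part (i), the predictive $R^2$ reported by the posterior is a lower bound for the true out-of-sample $R^2$, and is within a factor of two of it. Part (ii) proves, for squared error, a form of the behavior observed by Riha et al.\ (2026). Any number of further predictors, however correlated, can be added to a model at a uniformly vanishing cost.

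\section{Discussion}

Comparisons of shrinkage priors have concentrated on the marginal density near the origin and in the tails. Those features govern accuracy. The validity of the predictive uncertainty comes from a different part of the construction, the prior on the model fit, and it holds for priors that make the posterior multimodal and inconsistent.

The results have limits. The proof uses Gaussian covariates and homoscedastic Gaussian errors; Gr\"unwald \& van Ommen (2017) show numerically that Bayesian regression can fail badly under heteroscedasticity. Coverage is conditional on the training data but averaged over the new covariate, and nothing is claimed for individual coefficients. Design-dependent priors, including the conditional R2-D2 prior, are not covered. The default hyperparameters of Zhang et al.\ (2022) let $a$ grow with $p$, and are covered only while (A2) holds. We do not know whether the rate $n^{-1/4}$ is optimal, or whether an unstable ordinary posterior has a useful lower bound on its unconditional coverage.

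\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Barber, R. F., Cand\`es, E. J., Ramdas, A. \& Tibshirani, R. J. (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49.
\item Barbier, J., Chen, W.-K., Panchenko, D. \& S\'aenz, M. (2021). Performance of Bayesian linear regression in a model with mismatch. arXiv:2107.06936.
\item B\"uhlmann, P. (2014). Discussion of Big Bayes Stories and BayesBag. \emph{Statist. Sci.} 29.
\item Carvalho, C. M., Polson, N. G. \& Scott, J. G. (2010). The horseshoe estimator for sparse signals. \emph{Biometrika} 97.
\item Castillo, I., Schmidt-Hieber, J. \& van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43.
\item Chatterjee, S. (2014). \emph{Superconcentration and Related Topics}. Springer.
\item Clart\'e, L., Loureiro, B., Krzakala, F. \& Zdeborov\'a, L. (2023). On double-descent in uncertainty quantification in overparametrized models. \emph{AISTATS}.
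\item Derrida, B. (1981). Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24.
\item Ghirlanda, S. \& Guerra, F. (1998). General properties of overlap probability distributions in disordered spin systems. \emph{J. Phys. A} 31.
\item Gr\"unwald, P. \& van Ommen, T. (2017). Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. \emph{Bayesian Anal.} 12.
\item Huggins, J. H. \& Miller, J. W. (2024). Reproducible parameter inference using bagged posteriors. \emph{Electron. J. Stat.} 18.
\item Jiang, J., Li, C., Paul, D., Yang, C. \& Zhao, H. (2016). On high-dimensional misspecified mixed model analysis in genome-wide association study. \emph{Ann. Statist.} 44.
\item Martin, R. \& Tang, Y. (2020). Empirical priors for prediction in sparse high-dimensional linear regression. \emph{J. Mach. Learn. Res.} 21.
\item Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd edn. Springer.
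\item Riha, A. E., Lindgren, L., Kohns, D., B\"urkner, P.-C. \& Vehtari, A. (2026). To select or not to select: predictively consistent priors instead of model selection. arXiv:2606.22850.
\item S\'aenz, M. \& Sur, P. (2026). Characterizing finite-dimensional posterior marginals in high-dimensional GLMs via leave-one-out. arXiv:2601.00091.
\item Song, Q. \& Liang, F. (2023). Nearly optimal Bayesian shrinkage for high-dimensional regression. \emph{Sci. China Math.} 66.
\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9.
\item Steinberger, L. \& Leeb, H. (2023). Conditional predictive inference for stable algorithms. \emph{Ann. Statist.} 51.
\item van der Pas, S., Szab\'o, B. \& van der Vaart, A. (2017). Uncertainty quantification for the horseshoe. \emph{Bayesian Anal.} 12.
\item Zhang, Y. D., Naughton, B. P., Bondell, H. D. \& Reich, B. J. (2022). Bayesian regression using a prior on the model fit: the R2-D2 shrinkage prior. \emph{J. Amer. Statist. Assoc.} 117.
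\end{list}

\appendix
\section{Appendix: Technical Details}

Lemmas \ref{mom}--\ref{dec} combine integration by parts in the parameters with Stein's (1981) identity in the data. The resulting relations are analogues of the identities of Ghirlanda \& Guerra (1998). In spin glass theory such identities are usually obtained by perturbing the model; here the prior on $(R^2,\sigma^2)$ supplies them. Lemmas \ref{chaos} and \ref{avg} pass from expectations to statements in probability, by a Hermite expansion of the kind used in Chatterjee (2014). The lemmas use (A2) and (A3) only with $2n$ in place of $n$, so they also apply to subsamples containing at least half of the data.

\medskip\noindent\textbf{Notation.}
Dividing the response by $\sqrt V$ changes the prior only through $b_1$, so assume $V=1$. Write $\varepsilon=\sigma_0z_0$ and $x=\Sigma^{1/2}z'$, where $z=(z_0,z')\sim N(0,I_{p+1})$. Let $Z$ be the matrix whose $n$ rows are the corresponding vectors for the sample. Put
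\[
e=(\sigma_0,\Sigma^{1/2}\beta_0),\qquad\theta=\big(\sigma_0,\Sigma^{1/2}(\beta_0-\beta)\big),\qquad c=e\cdot\theta .
\]
Then $|e|=1$, $|\theta|\ge\sigma_0$, $y=Ze$, $r=Z\theta$ and $u=r/\sigma^2$. Here $|\cdot|$ is the Euclidean or Frobenius norm, and $A:B=\tr(A^TB)$. The likelihood is proportional to $L=\sigma^{-n}\exp(-|Z\theta|^2/2\sigma^2)$.

Let $\av\cdot$ denote expectation under the ordinary posterior, and write $\tilde f=f-\av f$. Define
\[
h=\av\theta,\quad\bar c=\av c,\quad K=\av{\tilde\theta\tilde\theta^T},\quad M=\av{u\theta^T},\quad H=|h|^2,\quad D=\av{\sigma^2}+\tr K .
\]
Then $Y-x^T\hat\beta=z\cdot h$ and $s^2(x)=\av{\sigma^2}+z^TKz$, so $\MSE=H$ and $\PV=D$. Since $\|\hat\beta\|_\Sigma=|e-h|$,
\begin{equation}\label{pyth}
1-\|\hat\beta\|_\Sigma^2=2\bar c-H .
\end{equation}
The symbol $O_1(t)$ denotes a random quantity whose expected norm is at most $Ct$. A function of $Z$ is \emph{invariant} if it is unchanged when $Z$ is multiplied on the left by an orthogonal matrix. The posterior is invariant.

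\begin{lemma}\label{mom}
Let $\varrho^2=\sigma^2+\|\beta\|_\Sigma^2$. There is a constant $C_1$ such that $\E\av{\varrho^m1\{\varrho>C_1\}}\le C(m)e^{-n}$ for every $m\ge1$ and $n\ge64m$. Moreover, under the posterior and conditionally on $\beta$, the variable $(|r|^2+2b_1)/\sigma^2$ is stochastically smaller than $\chi^2_{n+2a+2a_1}$.
\end{lemma}

\begin{proof}
Let $B=\{1/2\le\sigma^2\le1,\ \|\beta\|_\Sigma\le\sigma\}$, so that $\pi(B)\ge e^{-Cn}$. Put $T=|y|^2+\E_\pi(|X\beta|^2\mid B)$. By Jensen's inequality the prior predictive density of $y$ given $X$ is at least $C^{-n}e^{-2T}$. The true density is at most $C^n$, so on $\{T\le nt\}$ their ratio is at most $(Ce^{2t})^n$.

Given $(\beta,\sigma)$, the model makes $y$ marginally $N(0,\varrho^2I)$. Under the joint Bayesian law, the event $\{\varrho>\lambda,\ |y|^2\le nt\}$ therefore has probability at most $(et/\lambda^2)^{n/2}$. Under the true law, the Cauchy--Schwarz and Jensen inequalities give $\E e^{T/8}\le2^{n/2}$. With $t=(\log\lambda)/4$ and $\lambda>1$, it follows that
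\[
\E\av{1\{\varrho>\lambda\}}\le(Ce^{2t})^n(et/\lambda^2)^{n/2}+2^{n/2}e^{-nt/8}\le(C_0\lambda^{-1/32})^n .
\]
Integrating this bound from $C_1=(eC_0)^{32}$ proves the first claim.

Put $\tau^2=\sigma^2\omega$, so that $\beta=\tau\gamma$. Given $(\tau,\gamma)$, the posterior density of $v=\sigma^{-2}$ is proportional to
\[
v^{n/2+a+a_1-1}e^{-v(|r|^2/2+b_1)}(1+\tau^2v)^{-a-b}.
\]
This is a Gamma density times a decreasing function, which proves the second claim.
\end{proof}

We use two consequences without further comment. First, $\theta$ and $\sigma$ may be treated as bounded in error estimates. To be precise, $|\theta|\le1+\varrho$, and the posterior moments of $\sigma^{-1}$ and $|u|$ are bounded by powers of $n$. Let $Q$ be a product of boundedly many factors $(1+\varrho)^m$ and $\av{(1+\varrho)^m}$, and let $G\ge0$ satisfy $\E\av{G^2}\le n^C$. Then Cauchy--Schwarz gives $\E\av{QG}\le C\,\E\av G+Ce^{-n/4}$.

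Second, posterior expectations may be differentiated in $Z$. For fixed $(\theta,\sigma)$ we have $\E L=(\sigma^2+|\theta|^2)^{-n/2}$, and $\E|\nabla L|$ is at most $\sqrt n|\theta|/\sigma$ times this. Hence $\int fL\,d\pi$ is weakly differentiable under the integral sign whenever $f$ is a polynomial of bounded degree in $\theta$ and $\sigma^{\pm1}$. The normalizing constant is positive and continuous, and Lemma \ref{mom} supplies the moments needed for Gaussian integration by parts.

\begin{lemma}\label{post}
Let $f$ be a scalar- or matrix-valued polynomial of bounded degree in $(\theta,\sigma)$, whose coefficients may depend on the data. Let $\dot f=\sigma\partial_\sigma f$, with $\beta/\sigma$ held fixed. Then
\begin{equation}\label{S1}
\av{f\,y\cdot u}=n\av f+\av{(2a_1-2b_1\sigma^{-2})f-\dot f}.
\end{equation}
Let $\Lambda=2b_1\sigma^{-4}-2\sigma^{-2}\{a_1+1-b+(a+b)(1-R^2)\}$. If $f$ depends on the parameters only through $\theta$, then
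\begin{equation}\label{S2}
\av{f\,(n\sigma^{-2}-|u|^2)}=\av{f\Lambda},\qquad\av{r\cdot u}=n-2-\av{\sigma^2\Lambda}.
\end{equation}
With $\kappa=(a+a_1+1)^2/b_1\le C\sqrt n$, we have $b_1\sigma^{-4}-\kappa\le\Lambda\le C(1+\sigma^{-4})$.
\end{lemma}

\begin{proof}
With $\beta/\sigma$ fixed, $\sigma\partial_\sigma\log L=y\cdot u-n$. The prior density of $\log\sigma$ is proportional to $\sigma^{-2a_1}e^{-b_1/\sigma^2}$. Integration by parts in $\log\sigma$ gives (\ref{S1}).

With $(\tau,\gamma)$ fixed, $2\partial_{\sigma^2}\log L=|u|^2-n\sigma^{-2}$. The conditional prior density of $\sigma^2$ is proportional to $(\sigma^2)^{b-a_1-1}(\sigma^2+\tau^2)^{-a-b}e^{-b_1/\sigma^2}$, whose logarithmic derivative is $\Lambda/2$. Integration by parts in $\sigma^2$, against $1$ and against $\sigma^2$, gives (\ref{S2}). The boundary terms vanish because of the factors $e^{-b_1/\sigma^2}$ and $\sigma^{-n}$. The bounds on $\Lambda$ follow by completing the square.
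\end{proof}

For a matrix field $W(Z)$ of the same size as $Z$, put $\dv W=\sum_{i,l}\partial_{il}W_{il}$ and $\delta(W)=Z:W-\dv W$. Stein's identity states that $\E\{g\,\delta(W)\}=\E(\nabla g:W)$. In particular $\E\delta(W)=0$. Since $\nabla\log L=-u\theta^T$,
\begin{equation}\label{grad}
\nabla\av f=\av{\nabla f}-\av{\tilde f\,u\theta^T}.
\end{equation}
For a vector $v=v(\theta,Z)$, equations (\ref{S2}) and (\ref{grad}) give
\begin{equation}\label{div}
\dv\av{uv^T}=\av{\Lambda\,\theta\cdot v}+\av{uv^T}:M+\sum_{i,l}\av{u_i\,\partial_{il}v_l}.
\end{equation}

\begin{lemma}\label{apriori}
We have $\E|M|^2+\E\av{\sigma^{-4}}\le Cn$, $\E\av{\tilde c^2}\le Cn^{-1/2}$ and $\E|\nabla\bar c|^2\le Cn^{1/2}$.
\end{lemma}

\begin{proof}
Taking $v=\theta$ in (\ref{div}) gives
\[
\E\av{\Lambda|\theta|^2}+\E|M|^2=\E\av{r\cdot u}\le n+2a+2a_1 .
\]
The lower bounds on $\Lambda$ and $|\theta|$ prove the first claim. Hence $\E\av{\sigma^{-2}}\le C\sqrt n$, and Lemma \ref{post} yields
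\begin{equation}\label{normal}
n^{-1}\av{r\cdot u}=1+O_1(n^{-1/2}),\qquad n^{-1}\av{f\,y\cdot u}=\av f+O_1(n^{-1/2})
\end{equation}
whenever $|f|+|\dot f|\le CQ$, with $Q$ as above. This covers every $f$ used below, because $\dot\theta=\theta-e$.

Next take $W=\bar c\,ye^T$. By (\ref{grad}), $\nabla\bar c=-\av{\tilde c\,u\theta^T}$, so
\[
\delta(W)=\bar c\,(|y|^2-n)+\av{\tilde c\,c\,y\cdot u}.
\]
Since $|y|^2\sim\chi^2_n$, taking expectations and using (\ref{normal}) proves the second claim.

Finally put $s_c=\av{\tilde c^2}$ and $f=\tilde c^2+s_c$, and take $v=f\theta$. We have
\[
\nabla f=-2\tilde c\,\nabla\bar c-\av{\tilde c^2u\theta^T}+s_cM .
\]
The last two terms of (\ref{div}) therefore add up to $2|\nabla\bar c|^2+2s_c|M|^2$. Thus
\[
\E\av{f\Lambda|\theta|^2}+2\E|\nabla\bar c|^2+2\E(s_c|M|^2)=\E\av{f\,r\cdot u}\le2(n+2a+2a_1)\E s_c ,
\]
where the inequality uses Lemma \ref{mom}. The first term is at least $-C\kappa$, and the third claim follows.
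\end{proof}

Call an invariant square-integrable function $N$, scalar- or matrix-valued, \emph{oscillating} if
\[
|\E(N:g)|\le Cn^{-1/2}(\E|g|^2+\E|\nabla g|^2)^{1/2}\quad\text{for every polynomial }g(Z).
\]
Suppose that $W(OZ)=OW(Z)$ for all orthogonal $O$, and that $\E|W|^2\le Cn$. Then $\delta(W)/n$ is oscillating, by Stein's identity.

\begin{lemma}\label{dec}
There are oscillating functions $N^{(1)},N^{(2)},N^{(3)}$ and a function $\Gamma\ge0$ such that
\begin{align*}
\bar c-H&=\Gamma+N^{(1)}+O_1(n^{-1/4}),\\
D-\bar c&=N^{(2)}+O_1(n^{-1/2}),\\
K&=N^{(3)}+O_1(n^{-1/4}).
\end{align*}
Moreover $\E\Gamma\le C(\eta+n^{-1/2})$.
\end{lemma}

\begin{proof}
\emph{Step 1: a general identity.} Let $\psi\ge0$ be smooth, with $\psi(0)$ and $\psi'$ bounded by constants. Let $w=w(Z)$ be a vector with $|w|\le C(1+|h|)$ whenever $\bar c$ lies in the support of $\psi$. Put
\[
\xi=\theta-cw,\quad v=\theta-(2\theta\cdot w-c|w|^2)e,\quad A=\av{u\xi^T}=M-(Me)w^T,\quad W_0=\av{uv^T}.
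\]
Then $W_0=M-(2Mw-|w|^2Me)e^T$. Expanding the products gives
\[
\theta\cdot v=|\xi|^2,\qquad W_0:M=|A|^2,\qquad\sum_{i,l}\av{u_i\partial_{il}v_l}=-2A:J,
\]
where $J_{ij}=\sum_le_l\partial_{il}w_j$. Also $Z:W_0=\av{r\cdot u}-\av{(2\theta\cdot w-c|w|^2)\,y\cdot u}$, to which (\ref{normal}) applies.

By Lemma \ref{apriori}, $|M||\nabla\bar c|/n=O_1(n^{-1/4})$. This controls the term $\psi'(\bar c)\nabla\bar c:W_0/n$ that arises from differentiating $\psi(\bar c)$. Therefore
\begin{equation}\label{master}
\begin{split}
\psi(\bar c)\,(1-2h\cdot w+\bar c|w|^2)={}&\frac{\psi(\bar c)}n\big\{\av{(\Lambda+\kappa)|\xi|^2}+|A|^2-2A:J\big\}\\
&+\frac1n\delta\{\psi(\bar c)W_0\}+O_1(n^{-1/4}).
\end{split}
\end{equation}
Here $\Lambda+\kappa\ge0$, and the divergence term is oscillating because $\E|M|^2\le Cn$.

\emph{Step 2: $\bar c$ is bounded below.} Take the constant vector $w=(\sigma_0^{-1},0,\dots,0)$, so that $J=0$ and $h\cdot w=1$. Let $\psi=1$ on $(-\infty,\sigma_0^2/2]$ and $\psi=0$ on $[\sigma_0^2,\infty)$. The expectation of (\ref{master}) gives $\E\{\psi(\bar c)(\bar c/\sigma_0^2-1)\}\ge-Cn^{-1/4}$. Hence
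\begin{equation}\label{low}
\Pr(\bar c\le\sigma_0^2/2)\le Cn^{-1/4}.
\end{equation}

\emph{Step 3: the sum of squares.} Now take $w=h/\bar c$. Let $\psi(t)=0$ for $t\le\sigma_0^2/4$ and $\psi(t)=t$ for $t\ge\sigma_0^2/2$. By (\ref{low}), the left side of (\ref{master}) is
\[
\psi(\bar c)(1-H/\bar c)=\bar c-H+O_1(n^{-1/4}).
\]
Since $\av\xi=0$, equation (\ref{grad}) gives
\[
J=-\av{c\,u\xi^T}/\bar c=-A+\nabla\bar c\,(I-ew^T)/\bar c .
\]
The second term contributes $O_1(n^{-1/4})$ to (\ref{master}), again by the bound on $|M||\nabla\bar c|$. This proves the first decomposition, with
\[
\Gamma=n^{-1}\psi(\bar c)\big\{3|A|^2+\av{(\Lambda+\kappa)|\xi|^2}\big\}.
\]
The bound on $\E\Gamma$ follows from $|A|^2\le\lambda_{\max}(\av{\tilde u\tilde u^T})\av{|\xi|^2}$ and the upper bound on $\Lambda$.

\emph{Step 4: the posterior variance.} By (\ref{grad}) and (\ref{normal}),
\[
n^{-1}\delta(yh^T)=n^{-1}\av{(\sigma^2+\theta\cdot\tilde\theta)\,y\cdot u}-\bar c=D-\bar c+O_1(n^{-1/2}),
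\]
which is the second decomposition.

For the third, put $P_\perp=I-ee^T$ and $N^{(3)}=n^{-1}\av{\tilde\theta\theta^T\,y\cdot u}P_\perp$. Then $KP_\perp=N^{(3)}+O_1(n^{-1/2})$, while $|Ke|\le(\av{\tilde c^2}\tr K)^{1/2}=O_1(n^{-1/4})$.

It remains to show that $N^{(3)}$ is oscillating. Its $j$th row is $-n^{-1}y^T(\nabla h_j)P_\perp$. Given $y$, the matrix $ZP_\perp$ is standard Gaussian on its range; let $\delta_\perp$ be the corresponding divergence. For a polynomial matrix $g$ with rows $g_j^T$,
\[
\E(N^{(3)}:g)=-n^{-1}\E\sum_j|y|\,h_j\,\delta_\perp\big(yg_j^TP_\perp/|y|\big).
\]
Now use Cauchy--Schwarz, the bound $\E(|y|^2H)\le Cn$, and the standard inequality $\E\delta_\perp(W)^2\le\E|W|^2+\E|\nabla_\perp W|^2$ (Nualart 2006, Proposition 1.3.1).
\end{proof}

The $j$th \emph{chaos} is the span of the Hermite polynomials of total degree $j$ in the entries of $Z$. Projection onto a chaos preserves invariance.

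\begin{lemma}\label{chaos}
If $f$ is invariant and belongs to the $j$th chaos, with $j\ge1$, then for $1\le k\le n$,
\[
\E\big|\E(f\mid\text{the first }n-k\text{ rows})\big|^2\le\frac2k\Big(1+\frac nj\Big)\E|f|^2 .
\]
\end{lemma}

\begin{proof}
We may take $f$ scalar with $\E f^2=1$. Write $f=\sum_\nu f_\nu$, where $f_\nu$ has Hermite degree $\nu_i$ in row $i$. The weights $\E f_\nu^2$ define an exchangeable random vector $\nu$ with $\sum_i\nu_i=j$; write $\mathbf E$ for its expectation. The left side of the claim is the probability that $\nu_1+\dots+\nu_k=0$.

Let $S_{im}=\sum_l(Z_{il}-\partial_{il})\partial_{ml}$, so that $S_{ii}f_\nu=\nu_if_\nu$. The operator $S_{12}-S_{21}$ generates rotations of the first two rows, and hence $S_{12}f=S_{21}f$. Rotation by $\pi/4$ fixes $f$ and conjugates $S_{11}-S_{22}$ into $S_{12}+S_{21}$. Therefore
\[
\mathbf E(\nu_1-\nu_2)^2=4\E(S_{12}f)^2=4\sum_\nu\E(S_{12}f_\nu)^2 .
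\]
Represent $f_\nu$ by its coefficient tensor $F$, symmetric in the indices belonging to each row, so that $\E f_\nu^2=|F|^2\prod_i\nu_i!$. The operator $S_{12}$ moves one index from row 2 to row 1, symmetrizes, and multiplies by $\nu_2$. Thus $\E(S_{12}f_\nu)^2\le\nu_2(\nu_1+1)\E f_\nu^2$, and we obtain
\[
\mathbf E\nu_1^2\le3\mathbf E(\nu_1\nu_2)+2\mu,\qquad\mu=\mathbf E\nu_1=j/n .
\]
The $\nu_i$ are nonpositively correlated, because they are exchangeable with constant sum. Hence $\var(\nu_1)\le2\mu(1+\mu)$ and $\var(\nu_1+\dots+\nu_k)\le2k\mu(1+\mu)$. Chebyshev's inequality completes the proof.
\end{proof}

For an invariant function $f$ of $n$ rows and $1\le k\le n$, let $\T f$ denote either of the following:
\begin{enumerate}
\item[(a)] the conditional expectation of $f$ given the first $n-k$ rows;
\item[(b)] in a sample of $n+k$ rows, the average of $f$ over the $k$ subsamples obtained by omitting one of $k$ disjoint blocks of size $k$.
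\end{enumerate}

\begin{lemma}\label{avg}
In both cases,
\[
\E(\T H-\T\bar c)_++\E|\T D-\T\bar c|+\E|\T K|\le C(k^{-1/2}+n^{-1/4}).
\]
\end{lemma}

\begin{proof}
The operator $\T$ preserves positivity and chaos degree, and is a contraction in $L^1$. Let a subscript $j$ denote projection onto the $j$th chaos. For invariant $f$ and $j\ge1$,
\[
\E|\T f_j|^2\le(3/k)(1+n/j)\E|f_j|^2 .
\]
In case (a) this is Lemma \ref{chaos}. In case (b), expand the square. The diagonal terms contribute $\E|f_j|^2/k$. Two different subsamples are independent given their $n-k$ common rows, so each cross term equals the left side of Lemma \ref{chaos}.

Let $\U$ be the Ornstein--Uhlenbeck operator at time $1/n$, which multiplies $f_j$ by $e^{-j/n}$. It too preserves positivity and contracts $L^1$. Since $(1+n/j)(1-e^{-j/n})^2\le2$,
\[
\E|\T(f-\U f)|^2\le6\E|f|^2/k .
\]
If $N$ is oscillating, testing it against $g=\sum_{j\le m}N_j/(1+j)$ and letting $m\to\infty$ shows that $\sum_j\E|N_j|^2/(1+j)\le C/n$. For $j\ge1$ we have $(1+j)(1+n/j)e^{-2j/n}\le2n$. It follows that $\E|\T\U N|^2\le C/k$.

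Now write $\T f=\T(f-\U f)+\T\U f$ for $f=\bar c-H$, $f=D-\bar c$ and $f=K$. Each has bounded second moment by Lemma \ref{mom}. Insert the decompositions of Lemma \ref{dec} into $\T\U f$, and use $\T\U\Gamma\ge0$.
\end{proof}

\begin{lemma}\label{cover}
Fix a vector $h$ with $H=|h|^2\ge\sigma_0^2$, a positive semidefinite matrix $K$ and a number $v\ge0$. Put $D=v+\tr K$. Then, for standard Gaussian $z$,
\[
-C\{(H-D)_++|K|\}\le\Pr\{(z\cdot h)^2\le\zeta^2(v+z^TKz)\}-(1-\alpha)\le C\{(D-H)_++|K|\}.
\]
\end{lemma}

\begin{proof}
Rotate so that $h$ lies along the first axis. Write $z=(t,z_2)$ with $t$ scalar, and partition $K$ accordingly. Then $|v+z^TKz-D|\le(1+t^2)G$, where
\[
G=K_{11}+|K_{12}z_2|+|z_2^TK_{22}z_2-\tr K_{22}|
\]
is independent of $t$ and satisfies $\E G\le4|K|$. Put $\epsilon=\{(H-D)_++G\}/H$. The event in the lemma contains $\{t^2\le\zeta^2(1-\epsilon)/(1+\zeta^2\epsilon)\}$, whose probability given $z_2$ is at least $1-\alpha-C\epsilon$.

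For the upper bound put $\epsilon=\{(D-H)_++G\}/H$. When $\zeta^2\epsilon\le1/2$, the event is contained in $\{t^2\le\zeta^2(1+\epsilon)/(1-\zeta^2\epsilon)\}$. In every case its probability given $z_2$ is at most $1-\alpha+C\epsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Apply Lemma \ref{avg} in case (b), to subsamples of size $n-k$. Its bound is $Ck^{-1/2}$ because $k\le\sqrt n$. The pooled posterior has prediction error $z\cdot\T h$, and the law of total variance gives
\[
\MSE=|\T h|^2\le\T H,\qquad s^2(x)\ge\T\av{\sigma^2}+z^T(\T K)z,\qquad\PV=\T D+\T H-\MSE .
\]
By Lemma \ref{cover},
\[
(1-\alpha-\CP)_+\le C\{(\T H-\T D)_++|\T K|\},
\]
which proves the coverage bound. Next, $\MSE-\PV\le\T H-\T D$. Finally, (\ref{pyth}) holds for the pooled posterior with $\T\bar c$ and $\MSE$ in place of $\bar c$ and $H$. Hence
\[
\PV-1+\|\hat\beta\|_\Sigma^2=(\T D-\T\bar c)+(\T H-\T\bar c).
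\]
Lemma \ref{avg} bounds the expected positive part of both expressions.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let a subscript $-$ indicate omission of the last observation. Integrating over the new covariate gives
\[
\Delta^2=\E\{|h-h_-|^2+(D-D_-)^2+2|K-K_-|^2\}.
\]
Take $\T$ as in case (a). By symmetry and the Efron--Stein inequality, $\E|f-\T f|^2\le k\Delta^2$ for $f=h,D,K$. Also $H-\T H\le|h-\T h|(|h|+|\T h|)$. Lemma \ref{avg} therefore gives
\[
\E(H-D)_++\E|K|\le C(n^{-1/4}+k^{-1/2}+k^{1/2}\Delta).
\]
We may assume $\Delta\le1$, since the left side is bounded. Choose $k=\min\{n,\lceil1/\Delta\rceil\}$ and apply Lemma \ref{cover} to obtain the first inequality. By Lemma \ref{dec}, $\E(D-H)\le C(\eta+n^{-1/4})$. The second inequality now follows from $|D-H|=D-H+2(H-D)_+$ and Lemma \ref{cover}.

Suppose $\Delta\to0$, so that $\E|K|\to0$. Put $\varphi=\sigma^2+|\theta|^2$ and $S=\sigma^2+|\tilde\theta|^2=\varphi-2\theta\cdot h+H$. By (\ref{grad}) and (\ref{normal}),
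\[
n^{-1}\delta\big(y\av{\tilde\varphi\tilde\theta}^T\big)=\av{\tilde\varphi(S-c)}+O_1(n^{-1/2}).
\]
Thus $\E\av{\tilde\varphi^2}\le\E\av{\tilde\varphi\,\tilde\theta\cdot(2h+e)}+Cn^{-1/2}$. Since $\E|K|\to0$, Cauchy--Schwarz shows that $\E\av{\tilde\varphi^2}\to0$. Hence $\E\av{(S-D)^2}\to0$.

The centered predictive distribution has characteristic function $\av{\exp(-t^2\sigma^2/2-itz\cdot\tilde\theta)}$. Its mean over $z$ is $\av{e^{-t^2S/2}}=e^{-t^2D/2}+o_P(1)$. In terms of two independent posterior draws, its variance over $z$ is
\[
\av{e^{-t^2(S_1+S_2)/2}(e^{t^2\tilde\theta_1\cdot\tilde\theta_2}-1)}\le t^2\av{|\tilde\theta_1\cdot\tilde\theta_2|}\le t^2|K| .
\]
Moreover $D$ is tight and $D\ge\sigma_0^2-o_P(1)$. The continuity theorem gives convergence in Kolmogorov distance. The predictive quantiles then differ from the endpoints of $I(x)$ by $o_P(1)$. The last claim follows because the density of $Y$ given $x$ is bounded.
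\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop1}}]
The construction follows the random energy model of Derrida (1981). Fix a small $s>0$ and put $m=\lceil e^{sn}\rceil$. Take independent standard covariates indexed by $0,\dots,m$, with coordinate vectors $\mathbf e_j$. Let $\beta_0=\mathbf e_0/\sqrt2$ and $\sigma_0^2=1/2$. Let $\Pi$ be uniform on the vectors $\gamma_j=(\mathbf e_0+\mathbf e_j)/\sqrt2$, $1\le j\le m$. Every multiple of a single $\gamma_j$ has prediction error at least $3/4$.

Condition on $y$ and $X\mathbf e_0$. With probability tending to one, their normalized Gram matrix is within $n^{-1/3}$ of its mean, and we assume this. Let $U_j$ be the component of $X\gamma_j$ along $y$, let $R_j$ be the norm of its orthogonal part, and put $T_j=U_j/R_j$. The pairs $(U_j,R_j)$ are independent and identically distributed, and $U_j$ is normal with variance $1/2$ and independent of $R_j$.

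By Gaussian concentration, with probability tending to one all the points $(U_j,R_j)/\sqrt n$ are within $C\sqrt s$ of $(1/2,\sqrt3/2)$. On this event Laplace's method in $(\tau,\sigma)$ applies uniformly in $j$. Up to bounded factors, the posterior probability of $\gamma_j$ is proportional to $(1+T_j^2)^{n/2}$. The logarithm of this weight has derivative at least $n/3$ in $T_j$. Given $\gamma_j$, the parameters concentrate in mean square at their least squares values, with $\sigma^2=(1+T_j^2)^{-1}+o(1)$.

Let $F(t)=\Pr(T_1>t)$ and $\mathcal I=\Phi'\circ\Phi^{-1}$. The function $\mathcal I$ is concave and satisfies $\mathcal I(v)\le Cv\{1+\log(1/v)\}^{1/2}$. Conditioning on $R_1$, truncating it at $C\sqrt n$ and applying Jensen's inequality gives
\[
-F'(t)\le C\sqrt n\,\mathcal I\{F(t)\}+e^{-n}.
\]
For small $s$ and large $n$, it follows that $-F'/F\le n/6$ wherever $F\ge e^{-2sn}$.

Define $t_*$ by $F(t_*)=1/m$. The normal tail of $U_1$ gives $t_*\ge3^{-1/2}+\sqrt s/C$. For fixed $\ell>0$ and all $v>0$, the bound on $F'/F$ gives
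\[
mF(t_*+\ell/n)\ge e^{-\ell/6},\qquad mF(t_*-v/n)\le e^{v/6}.
\]
With probability at least $e^{-1-\ell/6}$, therefore, exactly one $T_j$ exceeds $t_*$, and it exceeds $t_*+\ell/n$. Conditionally on this event, $\sum_{i\ne j}e^{n(T_i-t_*)/3}$ has mean at most $\int_0^\infty\frac13e^{-v/3}e^{v/6}dv=2$.

By Markov's inequality, with probability bounded away from zero, the posterior puts mass at least $1-Ce^{-\ell/3}$ on one direction with $T_j>t_*$. On that event
\[
H\ge3/4-Ce^{-\ell/3},\quad\tr K\le Ce^{-\ell/3}+o(1),\quad D\le3/4-\sqrt s/C+Ce^{-\ell/3}+o(1).
\]
For a sufficiently large fixed $\ell$, the coverage on this event is below $1-\alpha$ by a fixed positive amount.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Taking expectations in Lemma \ref{dec} gives $\E H\le\E\bar c+Cn^{-1/4}$ and $|\E D-\E\bar c|\le Cn^{-1/2}$. Together with (\ref{pyth}), these prove (i).

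For (ii), let $X_1$ contain the baseline covariates and $X_2$ the others. Let $y'$ and $X_2'$ be the residuals from the population regressions of the response and the other covariates on the baseline covariates. They are Gaussian and independent of $X_1$. Write $V'\in[\sigma_0^2,V]$ for the variance of an entry of $y'$.

Let the columns of $O$ be an orthonormal basis of the orthogonal complement of the column space of $X_1$. Integrating out the flat prior shows that the posterior of $(\beta_2,\sigma^2)$ is the one based on $O^T(X_2',y')$. These are $n-q$ independent Gaussian observations. Condition (A3) persists, because passing to residuals decreases the covariance matrix. By (i), the prediction error $H'$ of this reduced problem satisfies $\E H'\le V'+Cn^{-1/4}$.

The baseline estimate is $\hat\beta_1=(X_1^TX_1)^{-1}X_1^T(y-X_2\hat\beta_2)$. Given $X_1$, the matrix $X_1^T(X_2',y')$ is independent of $\hat\beta_2$. With $\Sigma_1$ the baseline covariance, it follows that
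\[
\E(\MSE)=\E(H')\big[1+\E\tr\{\Sigma_1(X_1^TX_1)^{-1}\}\big]=\E(H')\,\frac{n-1}{n-q-1}.
\]
The same calculation with $\hat\beta_2=0$ gives $\E(\MSE_{\rm LS})=V'(n-1)/(n-q-1)$. This proves (ii).
\end{proof}

\end{document}
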